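# Light cone compatibility implies Weyl compatibility: a proof by adding and subtracting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Scholz proved a claim of Ehlers, Pirani and Schild: a torsion-free connection whose geodesics include the light rays of an indefinite metric is projectively equivalent to a Weyl connection. We give a shorter proof by elementary linear algebra. We write the hypothesis for two null vectors $x+e$ and $x-e$, add and subtract, and read off the conclusion. The proof is the same in every dimension and every indefinite signature.

## 1. The theorem and earlier proofs

Let $g$ be a pseudo-Riemannian metric of indefinite signature on a manifold $M$, with Levi-Civita connection $\nabla^g$. A torsion-free connection $\nabla$ is *light cone compatible* with $g$ if every light-like geodesic of $g$ is, up to parametrization, a geodesic of $\nabla$. This condition depends only on the conformal class of $g$ and the projective class of $\nabla$.

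**Theorem** (Matveev–Scholz [5, Theorem 1], stated there for $n\ge3$). *Let $n=\dim M\ge2$, and let $\nabla$ be light cone compatible with $g$. Then there are a unique vector field $\varphi$ and a unique 1-form $\eta$ such that*

$$
\nabla_XY=\nabla^g_XY+g(X,Y)\,\varphi+\eta(X)\,Y+\eta(Y)\,X. \tag{1}
$$

*In particular, $\nabla$ is projectively equivalent to a Weyl connection of $[g]$, that is, to a torsion-free connection $\nabla'$ with $\nabla'g=\theta\otimes g$ for some 1-form $\theta$.*

**Previous work.** Weyl [9] showed that a Weyl metric is determined by its conformal and projective structures. Ehlers, Pirani and Schild [2] asserted the corresponding existence statement for four-dimensional spacetimes. Their argument decomposes the difference of the connections by symmetries and traces; see [1, 4] for accounts of their work. Its rigour was questioned by Trautman [8].

The simplest previous proof that I know is that of Matveev and Scholz [5]. Put $D=\nabla-\nabla^g$. After noting that $D(v,v)$ is proportional to $v$ for null $v$, they take three steps.

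1. The cubic $D(v,v)\wedge v$ vanishes on the real null cone. This cone is an irreducible quadric, and they conclude that the cubic equals $g(v,v)\,\omega(v)$, where $\omega$ is linear and bivector-valued.
2. A rank argument gives $\omega(v)=\varphi\wedge v$. One also needs here that $\varphi$ can be chosen independently of $v$.
3. The tensor $D_0=D-g\otimes\varphi$ then satisfies $D_0(v,v)\wedge v=0$ for all $v$. The classical description of projectively equivalent connections (proved, for example, in [7, §2]) supplies $\eta$.

They also outline a second proof, which decomposes the space of tensors $D$ into irreducible $O(g)$-modules [5, Remark 3].

**What is new.** The contribution of this note is the proof. It uses none of the three steps above, and no representation theory or decomposition by symmetry type. It constructs $\varphi$ and $\eta$ directly. Beyond basic linear algebra, it uses two facts about a nonempty open subset of a real vector space: finitely many proper subspaces cannot cover it, and a quadratic form that vanishes on it is zero. The same argument shows that $n(n-1)$ explicit light rays through each point suffice (Section 4).

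Using the two null directions in a timelike plane is the classical way to show that the light cone determines the metric up to scale; see [3, §3.2]. Here that device is applied to $D$.

## 2. The algebraic statement

**Lemma.** *Let $V$ be a finite-dimensional real vector space, and let $g$ be a symmetric bilinear form on $V$ such that $g(v,v)$ takes both signs. Let $D\colon V\times V\to V$ be symmetric and bilinear, with $D(v,v)\in\mathbb Rv$ whenever $g(v,v)=0$. Then there are $\varphi\in V$ and $\eta\in V^*$ such that*

$$
D(u,v)=g(u,v)\,\varphi+\eta(u)\,v+\eta(v)\,u\qquad\text{for all }u,v\in V. \tag{2}
$$

**Proof.** Fix $e$ with $g(e,e)=-1$ and put $W=e^\perp$, so that $V=W\oplus\mathbb Re$. Define linear maps $A\colon W\to W$ and $\eta\colon W\to\mathbb R$ by

$$
D(x,e)=Ax+\eta(x)\,e .
$$

Let $x\in W$ satisfy $g(x,x)=1$. Both vectors $x\pm e$ are null. Writing their two proportionality factors as $2(a+b)$ and $2(a-b)$, we have

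$$
D(x\pm e,\,x\pm e)=2(a\pm b)(x\pm e).
$$

Subtracting and adding these two equations gives

$$
D(x,e)=bx+ae,\qquad D(x,x)+D(e,e)=2ax+2be. \tag{3}
$$

The first equation says that $a=\eta(x)$ and $Ax=bx$. Hence the finitely many eigenspaces of $A$ cover the nonempty open subset $U=\{w\in W: g(w,w)>0\}$ of $W$. One of them must be all of $W$, so $b$ does not depend on $x$.

Extend $\eta$ linearly to $V$ by $\eta(e)=b$, and put $\varphi=2be-D(e,e)$. This definition and (3) now read

$$
D(e,e)=-\varphi+2\eta(e)e,\qquad D(x,e)=\eta(x)e+\eta(e)x,\qquad D(x,x)=\varphi+2\eta(x)x. \tag{4}
$$

These three equations are exactly (2) on the plane spanned by $e$ and $x$. As $x$ varies, these planes cover the open subset $U+\mathbb Re$ of $V$. So the quadratic identity $D(v,v)=g(v,v)\varphi+2\eta(v)v$ holds on a nonempty open set, and therefore on all of $V$. Polarization gives (2). $\qquad\blacksquare$

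## 3. Proof of the Theorem

The passage from the Lemma to the Theorem is routine and is the same as in [5].

Both connections are torsion-free, so $D(X,Y)=\nabla_XY-\nabla^g_XY$ is a symmetric tensor. Every nonzero null vector $v\in T_pM$ is the initial velocity of a light-like geodesic $\gamma$ with $\nabla^g_{\dot\gamma}\dot\gamma=0$. By compatibility, $\nabla_{\dot\gamma}\dot\gamma$ is proportional to $\dot\gamma$. Thus $D(v,v)\in\mathbb Rv$, and the Lemma gives (1) at every point.

For uniqueness and smoothness we take traces, as in [5, Remark 2], which follows [6]. With indices raised and lowered by $g$,

$$
g^{jk}D^i_{jk}=n\varphi^i+2\eta^i,\qquad D^s_{sk}=\varphi_k+(n+1)\eta_k .
$$

The determinant $n(n+1)-2$ of this system is nonzero. So $\varphi$ and $\eta$ are fixed linear combinations of the two traces of $D$. They are therefore unique, globally defined, and as smooth as $g$ and $D$.

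Finally, put $\varphi^\flat=g(\varphi,\cdot)$ and $\psi=\eta+\varphi^\flat$. The torsion-free connection

$$
\begin{aligned}
\nabla'_XY&=\nabla_XY-\psi(X)Y-\psi(Y)X\\
&=\nabla^g_XY+g(X,Y)\varphi-\varphi^\flat(X)Y-\varphi^\flat(Y)X
\end{aligned}
$$

has the same unparametrized geodesics as $\nabla$, because $\nabla'_XX-\nabla_XX$ is proportional to $X$. The second line gives $\nabla'g=2\varphi^\flat\otimes g$, so $\nabla'$ is a Weyl connection. $\qquad\blacksquare$

## 4. A by-product: finitely many light rays suffice

This section is not needed for the Theorem. Keep $V,g,e,W$ as in Section 2, and let $n=\dim V$.

Choose a basis $w_1,\dots,w_{n-1}$ of $W$ such that $g(w_i+w_j,w_i+w_j)>0$ for all $i\le j$. Any basis contained in an open ball inside $U$ will do. In signature $(-,+,\dots,+)$, every basis of $W$ will do. Let $x_{ij}$ be the positive multiple of $w_i+w_j$ with $g(x_{ij},x_{ij})=1$.

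**Proposition.** *Let $D\colon V\times V\to V$ be symmetric and bilinear. If $D(v,v)\in\mathbb Rv$ for the $n(n-1)$ null vectors $v=x_{ij}\pm e$, $1\le i\le j\le n-1$, then $D$ has the form (2).*

**Proof.** Define $A$ and $\eta|_W$ as before. Equations (3) hold for each $x=x_{ij}$, so all the vectors $w_i$ and $w_i+w_j$ are eigenvectors of $A$. If two independent vectors and their sum are eigenvectors, then their eigenvalues agree. Hence $A=b\,\mathrm{Id}$ for a single number $b$.

Define $\eta(e)$ and $\varphi$ as before. Then (4) holds for each $x=x_{ij}$. The difference $E$ of the two sides of (2) is symmetric and bilinear, and (4) gives

$$
E(e,e)=0,\qquad E(w_i,e)=0,\qquad E(w_i+w_j,w_i+w_j)=0\quad(i\le j).
$$

The last equations give first $E(w_i,w_i)=0$ and then $E(w_i,w_j)=0$. So $E$ vanishes on all pairs of vectors from the basis $e,w_1,\dots,w_{n-1}$, and $E=0$. $\qquad\blacksquare$

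In a four-dimensional spacetime with orthonormal frame $e_0,e_1,e_2,e_3$, where $e_0$ is timelike, it is therefore enough to test compatibility at each event in the twelve directions

$$
e_0\pm e_i\quad(1\le i\le3),\qquad e_0\pm\frac{e_i+e_j}{\sqrt2}\quad(1\le i<j\le3).
$$
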